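\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\begin{document}
\title{Joint normality of representations of numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson and Son proved that piecewise monotone interval maps with distinct entropies are {\em pointwise jointly ergodic}, provided that they satisfy a large deviation condition (property E) and a mixing condition (property M). For example, almost every number is jointly normal with respect to its $b$-expansion and its continued fraction expansion. We give a short proof of their theorem, which also shows that property E is not needed.

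Combined with the central limit theorem for denominators of continued fractions, the same argument settles a case that they left open: the Gauss map and the $\beta$-transformation of the same entropy are pointwise jointly ergodic.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix an integer $b\geq 2$. An irrational $x\in[0,1]$ has a $b$-expansion and a continued fraction expansion,
\[
x=\sum_{n=1}^{\infty}\frac{a_n}{b^n}=\cfrac{1}{c_1+\cfrac{1}{c_2+\cdots}}.
\]
Their digits record the orbits of $x$ under $T_bx=bx \bmod 1$ and under the Gauss map $T_Gx=\frac1x \bmod 1$. These maps are ergodic with respect to Lebesgue measure $\lambda$ and the Gauss measure $d\mu_G=\frac{1}{\log 2}\frac{dx}{1+x}$, respectively. By the ergodic theorem, almost every $x$ is therefore {\em normal} for both expansions: the frequency of each finite string is the measure of the set of numbers whose expansion begins with it. For $b$-expansions this is Borel's theorem (\cite{Bor}).

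One calls $x$ {\em jointly normal} if, given one string for each expansion, the frequency of the positions at which both strings begin is the product of the two measures. The ergodic theorem for $T_b\times T_G$ says nothing about this, since the diagonal is a null set. Bergelson and Son deduced the joint normality of almost every $x$ from the following result.

\begin{Theorem}[\cite{BS1}, Theorem 1.1]
\label{thm:example}
If $f,g\in L^\infty(\lambda)$, then
\[
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}f(T_b^nx)\,g(T_G^nx)=\int f\,d\lambda\int g\,d\mu_G\quad\text{for a.e. }x.
\]
\end{Theorem}

The general theorem behind it concerns the class $\mathcal T$ of triples $(T,\mu,\mathcal A)$, where $T$ is a measurable map of $[0,1]$ to itself, $\mu$ is a $T$-invariant ergodic probability measure on the Borel $\sigma$-algebra $\mathcal B$, and $\mathcal A$ is a finite or countable partition of $[0,1]$ into intervals, subject to four conditions:
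\begin{enumerate}[(a)]
\item $c^{-1}\mu\leq\lambda\leq c\mu$ for some $c\geq1$;
\item $T$ is continuous and strictly monotone on the interior of each member of $\mathcal A$;
\item the partitions $\mathcal A^n=\bigvee_{j=0}^{n-1}T^{-j}\mathcal A$, $n\in\mathbb N$, generate $\mathcal B$ modulo null sets;
\item $H(\mathcal A)=-\sum_{A\in\mathcal A}\mu(A)\log\mu(A)<\infty$.
\end{enumerate}
We write $h(T)$ for the entropy and $\mathcal A^n(x)$ for the atom of $\mathcal A^n$ containing $x$. Two further conditions are imposed in \cite{BS1}.

\begin{Definition}
A triple in $\mathcal T$ has {\em property E} if for each $\epsilon>0$,
\[
\mu\left\{x:\left|-\tfrac1n\log\mu(\mathcal A^n(x))-h(T)\right|>\epsilon\right\}=O(1/n).
\]
\end{Definition}

\begin{Definition}
A triple in $\mathcal T$ has {\em property M} if there are $b_r\geq0$ with $\sum_r b_r<\infty$ such that
\begin{equation}
\label{eq:M}
\left|\lambda(C\cap T^{-(p+r)}B)-\lambda(C)\mu(B)\right|\leq b_r
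\qquad\text{for all } p,r\in\mathbb N,\ C\in\sigma(\mathcal A^p),\ B\in\mathcal B.
\end{equation}
\end{Definition}

Our purpose is to give a short proof of the next statement. With the additional assumption that every triple has property E, it is the main theorem of \cite{BS1} (Theorem 1.10, restated there as Theorem 4.1).

\begin{Theorem}[Theorem \ref{thm:main}]
\label{thm:main:intro}
Let $(T_i,\mu_i,\mathcal A_i)\in\mathcal T$, $1\leq i\leq k$, have property M, and suppose that $h(T_1),\dots,h(T_k)$ are distinct. Then for all $f_1,\dots,f_k\in L^\infty(\lambda)$,
\begin{equation}
\label{eq:pje}
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\prod_{i=1}^kf_i(T_i^nx)=\prod_{i=1}^k\int f_i\,d\mu_i\quad\text{for a.e. }x.
\end{equation}
\end{Theorem}

The idea is the following. For a typical $x$ and large $n$, the first $n-n^{1/3}$ digits of $x$ for the map of largest entropy already determine the digits around position $n$ for all the other maps. Hence the other maps only contribute a weight that is known well in advance. By property M, such a weight cannot correlate with the digits around position $n$ for the map of largest entropy.

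\begin{Remark}
The only earlier proof known to us is the one in \cite{BS1}. It finds an asymptotic formula for $\lambda\big(\bigcap_i(T_i^{-m}A_i\cap T_i^{-n}A_i)\big)$ by an induction over the maps, separating good atoms from bad ones at each step and using property E to control the accumulated error. This is done on blocks of times of the form $[M,(1+\delta)M]$, which are then assembled and fed into a quantitative lemma on almost everywhere convergence.

We make two changes. First, we center the functions. Then only the mixing of one map is used in each average, an upper bound replaces the asymptotic formula, and no induction is needed. Second, we compare the partitions pointwise, outside the second moment computation. No rate is then required, and the bad atoms, the blocks and property E all disappear. We do not recover the error term for cylinders that arises within the proof in \cite{BS1}; it is not part of the theorem.
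\end{Remark}

\begin{Remark}
The plan of comparing cylinders of maps with different entropies and then estimating a second moment comes from \cite{BS1}; see also \cite{BS2} for convergence in $L^2$. The pointwise comparison of cylinders is the easy half of Lochs' theorem (\cite{Lo}), in the general form due to Dajani and Fieldsteel (\cite{DF}; see also \cite{BCRS}). Lemma \ref{lem:law} is a variant of the strong law for martingale differences, a tool applied to normal numbers by Hochman and Shmerkin (\cite{HS}, \cite{Ho}), and we prove it by the classical subsequence method (cf. \cite{DEL}). What we add is the way these ideas are combined. The proof of Theorem \ref{thm:main:intro} quotes no result from these papers. It uses only the ergodic theorem, the Shannon--McMillan--Breiman theorem and the Borel--Cantelli lemma.
\end{Remark}

The argument also reaches some maps of equal entropy. For real $\beta>1$, let $T_\beta x=\beta x\bmod 1$, and let $\mu_\beta$ be its invariant probability measure equivalent to $\lambda$ (\cite{Re}). One has $h(T_\beta)=\log\beta$ and $h(T_G)=\frac{\pi^2}{6\log2}$. When these two numbers agree, the convergence of the averages in \eqref{eq:pje} for the pair $T_G,T_\beta$ is left open in \cite[Remark 1.3]{BS1}, and this case is still excluded in \cite{BMS}.

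\begin{Theorem}[Theorem \ref{thm:gauss}]
\label{thm:gauss:intro}
For any distinct real numbers $\beta_1,\dots,\beta_t>1$, integers or not, \eqref{eq:pje} holds for the maps $T_G,T_{\beta_1},\dots,T_{\beta_t}$. In particular, almost every $x$ is jointly normal with respect to its continued fraction expansion and its expansions in the bases $\beta_1,\dots,\beta_t$.
\end{Theorem}

The paper is organized as follows. Section \ref{sec:pje} reduces \eqref{eq:pje} to centered indicators of cylinders. Section \ref{sec:one} contains two lemmas about a single map, and Section \ref{sec:proof} combines them to prove Theorem \ref{thm:main:intro}. Section \ref{sec:equal}, which is not needed for the main theorem, proves Theorem \ref{thm:gauss:intro}.

\section{Pointwise joint ergodicity}
\label{sec:pje}

In this section we fix terminology and make a routine reduction.

\begin{Definition}
Given $(T_i,\mu_i,\mathcal A_i)\in\mathcal T$, $1\leq i\leq k$, the maps $T_1,\dots,T_k$ are {\em pointwise jointly ergodic} if \eqref{eq:pje} holds for all $f_1,\dots,f_k\in L^\infty(\lambda)$.
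\end{Definition}

A {\em cylinder of rank $n$} for $(T,\mu,\mathcal A)$ is a nonempty set $\bigcap_{j=0}^{n-1}T^{-j}\operatorname{int}(B_j)$ with $B_j\in\mathcal A$. By (b), it is an open interval. The points whose orbit meets an endpoint of a member of $\mathcal A$ form a null set, which we ignore. Thus the cylinders of rank $n$ are the atoms of $\mathcal A^n$, and we write $I_n(x)$ for the one containing $x$. If $A$ is a cylinder of rank at most $l$, then $1_A\circ T^n$ is constant on each cylinder of rank $n+l$.

\begin{Lemma}
\label{lem:reduction}
Let $(T_i,\mu_i,\mathcal A_i)\in\mathcal T$, $1\leq i\leq k$. Suppose that for every nonempty $J\subset\{1,\dots,k\}$ and every choice of a cylinder $A_i$ for $T_i$, $i\in J$,
\begin{equation}
\label{eq:centered}
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}F_n=0\quad\text{a.e.},\qquad\text{where}\quad F_n=\prod_{i\in J}g_i\circ T_i^n,\quad g_i=1_{A_i}-\mu_i(A_i).
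\end{equation}
Then $T_1,\dots,T_k$ are pointwise jointly ergodic.
\end{Lemma}

\begin{proof}
Writing $1_{A_i}=\mu_i(A_i)+g_i$ and expanding the product, we get \eqref{eq:pje} whenever each $f_i$ is a finite linear combination of indicators of cylinders for $T_i$. By (c), these combinations are dense in $L^1(\mu_i)$.

Now replace one function $f_i$ by a bounded function $f_i'$. By the ergodic theorem, for a.e. $x$ the $N$-th average in \eqref{eq:pje} changes by at most $\|f_i-f_i'\|_{L^1(\mu_i)}\prod_{j\neq i}\|f_j\|_\infty+o(1)$, and the right hand side obeys the same bound. So, with the other functions fixed, the set of bounded $f_i$ satisfying \eqref{eq:pje} is closed in $L^\infty$ for the $L^1(\mu_i)$ norm. Apply this for $i=1,\dots,k$ in turn.
\end{proof}

\section{Cylinders and property M}
\label{sec:one}

In this section we work with one triple $(T,\mu,\mathcal A)\in\mathcal T$.

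\subsection{Entropy and cylinders}

The Shannon--McMillan--Breiman theorem (\cite{Chu}; \cite[Section 6.2]{Pe}) states that $-\frac1n\log\mu(\mathcal A^n(x))\to h(T)$ a.e. for an ergodic system with a countable generating partition $\mathcal A$ of finite entropy. In view of (a), it gives
\begin{equation}
\label{eq:SMB}
\lambda(I_n(x))=e^{-nh(T)+o(n)}\quad\text{for a.e. }x.
\end{equation}

\begin{Remark}
Under the hypotheses of \cite{BS1} even this theorem can be avoided. Property E and the Borel--Cantelli lemma give \eqref{eq:SMB} along the squares $n=j^2$, and hence for all $n$, because $\lambda(I_n(x))$ is non-increasing in $n$.
\end{Remark}

\begin{Lemma}
\label{lem:inside}
For a.e. $x$ and all sufficiently large $n$, every interval that contains $x$ and has length at most $n^{-2}\lambda(I_n(x))$ lies inside $I_n(x)$.
\end{Lemma}

\begin{proof}
The points of a cylinder $C$ of rank $n$ that are within distance $n^{-2}\lambda(C)$ of an endpoint of $C$ have measure at most $2n^{-2}\lambda(C)$. The union of these sets over all $C$ has measure at most $2n^{-2}$. By the Borel--Cantelli lemma, a.e. $x$ belongs to this union for only finitely many $n$.
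\end{proof}

\subsection{Property M and a strong law}

For $n\geq2$, put
\[
r_n=\lfloor n^{1/3}\rfloor,\qquad p_n=n-r_n.
\]

\begin{Lemma}
\label{lem:law}
Assume property M. Let $A$ be a cylinder and let $g=1_A-\mu(A)$. For each $n\geq 2$, let $w_n:[0,1]\to[-1,1]$ be constant on each cylinder of rank $p_n$. Then
\[
\lim_{N\to\infty}\frac1N\sum_{n=2}^Nw_n(x)\,g(T^nx)=0\quad\text{for a.e. }x.
\]
\end{Lemma}

\begin{proof}
Let $l$ be the rank of $A$, and put $X_n=w_n\cdot g\circ T^n$ and $S_N=\sum_{n=2}^NX_n$. Note that $|X_n|\leq1$.

If $m\leq p_n-l$, then $u=X_mw_n$ is constant on each cylinder of rank $p_n$. Write $u=\int_0^1(1_{\{u>t\}}-1_{\{u<-t\}})\,dt$ and apply \eqref{eq:M} to these level sets, with $p=p_n$, $r=r_n$ and $B=A$. This gives
\[
\left|\int X_mX_n\,d\lambda\right|=\left|\int u\cdot g\circ T^n\,d\lambda\right|\leq2b_{r_n}.
\]
At most $r_n+l$ values of $m\leq n$ remain, and for these we bound the integral by $1$. Hence
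\[
\int S_N^2\,d\lambda\leq2\sum_{n=2}^N\left(r_n+l+2nb_{r_n}\right)=O(N^{5/3}),
\]
since $\sum_r b_r<\infty$ and $r_n$ takes any given value for at most $7N^{2/3}$ indices $n\leq N$.

It follows that $\int(S_{j^4}/j^4)^2\,d\lambda=O(j^{-4/3})$ is summable in $j$, so $S_{j^4}/j^4\to0$ a.e. Finally, $|S_N-S_{j^4}|=O(j^3)$ for $j^4\leq N<(j+1)^4$.
\end{proof}

\section{The proof of the main theorem}
\label{sec:proof}

We now put the three lemmas together. The cylinder of rank $n$ for $T_i$ containing $x$ is denoted by $I_n^i(x)$.

\begin{Theorem}[Theorem \ref{thm:main:intro}]
\label{thm:main}
If $(T_i,\mu_i,\mathcal A_i)\in\mathcal T$, $1\leq i\leq k$, have property M and distinct entropies, then $T_1,\dots,T_k$ are pointwise jointly ergodic.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:reduction} it suffices to prove \eqref{eq:centered}. Let $l$ be the largest rank of the cylinders $A_i$. For $j\in J$ and $n\geq2$, set
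\[
E_n^j=\left\{x:\ I^j_{p_n}(x)\subset I^i_{n+l}(x)\ \text{ for all } i\in J\setminus\{j\}\right\}.
\]
This set is a union of cylinders of rank $p_n$ for $T_j$, and on each of them the functions $g_i\circ T_i^n$, $i\neq j$, are constant. So Lemma \ref{lem:law} applies to $T_j$, with $g=g_j$ and $w_n=1_{E_n^j}\prod_{i\in J\setminus\{j\}}g_i\circ T_i^n$. It yields
\begin{equation}
\label{eq:piece}
\lim_{N\to\infty}\frac1N\sum_{n=2}^N1_{E_n^j}F_n=0\quad\text{a.e.}
\end{equation}

Now let $j\in J$ be the index of largest entropy. Since $p_n=n+o(n)$, formula \eqref{eq:SMB} shows that for a.e. $x$ and each $i\in J\setminus\{j\}$,
\[
\frac{\lambda(I^j_{p_n}(x))}{\lambda(I^i_{n+l}(x))}=e^{-n(h(T_j)-h(T_i))+o(n)}\leq(n+l)^{-2}\quad\text{for all large }n.
\]
By Lemma \ref{lem:inside}, applied to $T_i$, a.e. $x$ belongs to $E_n^j$ for all large $n$. The factor $1_{E_n^j}$ can thus be dropped from \eqref{eq:piece}, which gives \eqref{eq:centered}.
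\end{proof}

\section{Equal entropies and the Gauss map}
\label{sec:equal}

In this section we use the fact that \eqref{eq:piece} holds for every $j\in J$, whatever the entropies are. The map with the shortest cylinder may therefore be allowed to depend on $x$ and $n$.

\begin{Theorem}[Theorem \ref{thm:gauss:intro}]
\label{thm:gauss}
For any distinct real numbers $\beta_1,\dots,\beta_t>1$, the maps $T_G,T_{\beta_1},\dots,T_{\beta_t}$ are pointwise jointly ergodic.
\end{Theorem}

We need three known facts about these maps. Put $h_G=\frac{\pi^2}{6\log2}$.
\begin{enumerate}[(F1)]
\item With their partitions by the first digit, $T_G$ and $T_\beta$ belong to $\mathcal T$, have property M, and have entropies $h_G$ and $\log\beta$. See \cite[Subsection 3.3]{BS1}, where this is derived from classical results (\cite{Kh}, \cite{Re}, \cite{Ry}).
\item The map $T_\beta$ has at most $\frac{\beta}{\beta-1}\beta^n$ cylinders of rank $n$, each of length at most $\beta^{-n}$ (\cite{Re}).
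\item Let $q_n(x)$ be the denominator of the $n$-th convergent of $x$. For $T_G$ one has $\frac12q_n(x)^{-2}\leq\lambda(I_n(x))\leq q_n(x)^{-2}$ (\cite{Kh}). Moreover, there is $\sigma>0$ such that
\[
\sup_{z\in\mathbb R}\left|\lambda\left\{x:\frac{2\log q_n(x)-nh_G}{\sigma\sqrt n}\leq z\right\}-\Phi(z)\right|=O\left(\frac{\log n}{\sqrt n}\right),
\]
where $\Phi$ is the standard normal distribution function (\cite{Mi}; see also \cite{Mo}).
\end{enumerate}

Call a sequence of sets $(B_n)$ {\em negligible} if $\{n:x\in B_n\}$ has density zero for a.e. $x$. This is the case if $\lambda(B_n)=O(n^{-\delta})$ for some $\delta>0$: then $\sum_n\frac1n1_{B_n}<\infty$ a.e., and Kronecker's lemma applies. Number the maps in Theorem \ref{thm:gauss} as $T_1,\dots,T_k$, where $k=t+1$, and put $L_n^i(x)=-\log\lambda(I_n^i(x))$.

\begin{Lemma}
\label{lem:negligible}
For any $l\in\mathbb N$ and $i\neq j$, the following sequences of sets are negligible:
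\[
\text{\rm(i)}\ \ \{L^i_{n+l}-L^i_{p_n}>n^{2/5}\},\qquad\qquad\text{\rm(ii)}\ \ \{|L^i_{n+l}-L^j_{n+l}|\leq2n^{2/5}\}.
\]
\end{Lemma}

\begin{proof}
(i) The function $L^i_{n+l}-L^i_{p_n}$ is non-negative. By (a) and the subadditivity of entropy, its integral with respect to $\mu_i$ is at most
\[
H(\mathcal A_i^{n+l})-H(\mathcal A_i^{p_n})+2\log c\leq(r_n+l)H(\mathcal A_i)+2\log c=O(n^{1/3}).
\]
By Markov's inequality, the set in (i) has measure $O(n^{-1/15})$.

(ii) If $h(T_i)\neq h(T_j)$, then by \eqref{eq:SMB} a.e. $x$ lies in only finitely many of these sets. Otherwise we may assume that $T_i=T_G$ and $T_j=T_\beta$ with $\log\beta=h_G$. Put $m=n+l$. By (F2), we have $0\leq L_m^j-mh_G\leq n^{2/5}$ outside a set of measure $\frac{\beta}{\beta-1}e^{-n^{2/5}}$. At such points, the inequality in (ii) forces
\[
|2\log q_m-mh_G|\leq3n^{2/5}+\log2.
\]
By (F3), this happens on a set of measure $O(n^{-1/10})$.
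\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
We verify \eqref{eq:centered}, keeping the notation of Section \ref{sec:proof}. It is enough to show that a.e. $x$ lies in exactly one of the sets $E_n^j$, $j\in J$, for all $n$ outside a set of density zero. Indeed, \eqref{eq:centered} then follows by summing \eqref{eq:piece} over $j\in J$.

Fix a typical $x$, and let $n$ be large and such that $x$ lies in none of the sets of Lemma \ref{lem:negligible}. Choose $j\in J$ to maximize $L^j_{n+l}(x)$. For every $i\in J\setminus\{j\}$,
\[
L^j_{p_n}(x)\geq L^j_{n+l}(x)-n^{2/5}>L^i_{n+l}(x)+n^{2/5}\geq L^i_{n+l}(x)+2\log(n+l),
\]
so $x\in E_n^j$ by Lemma \ref{lem:inside}. On the other hand, $L^i_{p_n}(x)\leq L^i_{n+l}(x)<L^j_{n+l}(x)$. Thus $I^i_{p_n}(x)$ is longer than $I^j_{n+l}(x)$, and $x\notin E_n^i$.
\end{proof}

The assertion about joint normality in Theorem \ref{thm:gauss:intro} follows by applying \eqref{eq:pje} to the countably many tuples of indicators of cylinders.

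\end{document}
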